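\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\def\ot{\otimes}
\def\eps{\epsilon}
\def\s{\sigma}
\def\del{\partial}
\def\unit{\mathbf{1}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\SS{\mathbb{S}}
\def\P{\mathcal{P}}
\def\J{\mathcal{J}}
\def\D{\mathfrak{D}}
\def\K{\mathfrak{K}}
\def\Gr{\mathsf{G}}
\def\Mod{\mathsf{Mod}}
\def\Cyc{\mathsf{Cyc}}
\def\Pln{\mathsf{Pln}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[The classification of twists]{Cocycles, signs, and the pentagon: the classification of twists for modular, cyclic and planar cyclic operads}
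\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The cocycles of Getzler and Kapranov, aka.\ twists, (1) encode the sign conventions for operad--like structures, (2) provide the target of the Feynman transform, and (3) orient graph complexes. We determine all of them, up to coboundaries, for three structures.

For modular and for cyclic operads, we give the answer with coefficients in an arbitrary Picard groupoid. In particular, over a field of characteristic different from two, every cocycle for modular operads is equivalent to the trivial or to the dualizing cocycle, and one sign on one graph with two edges decides which. Planar cyclic operads behave differently. Over an algebraically closed field $k$ of characteristic zero, their twists form a group isomorphic to $k^\times$. We construct this family explicitly and show that the twelfth power of a holonomy around the pentagon is a complete invariant.
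\end{abstract}

\maketitle

\section*{Introduction}

Twisted modular operads go back to \cite{GK}, where they are needed because the Feynman transform of a modular operad is not itself a modular operad. They have since been used in \cite{Bar,CL,KWZ,Stoll}. Twists were extended to Feynman categories in \cite{KW}, where they are functors out of a plus construction in the sense of \cite{BD}. This paper gives the complete list of twists for modular, cyclic and planar cyclic operads.

A twist, or {\em cocycle}, attaches a graded line to each stable graph, multiplicatively under the insertion of graphs into vertices. Shifting the components of an operad, or tensoring them with sign representations, changes the twist by a {\em coboundary} and does not change the category of twisted operads. The problem is thus to compute the group of cocycles modulo coboundaries.

What has been known are examples and the relations among them. The cocycles named in \cite{GK} all lie in one of two classes, that of the trivial cocycle and that of the dualizing cocycle $\K$. These correspond to the two parities of Kontsevich's graph complexes \cite{Kon94}, whose various descriptions are compared in \cite{CV}. In \cite{Stoll}, the named cocycles are obtained uniformly, up to a coboundary, from one--dimensional representations of $\SS_2$. A general cocycle, however, involves an isomorphism for every morphism of stable graphs, and these results do not exclude further classes, discrete or continuous. To our knowledge, the group has not been computed for any of the three structures.

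We prove that for modular operads over a field there are no further classes. More generally, let the coefficients be a Picard groupoid, let $A$ be the automorphism group of its unit, and let $A_0\subset A[2]$ be the subgroup of the Koszul signs that occur. Then the group is $A[2]\times A[2]/A_0$ for modular operads and $A[2]/A_0$ for cyclic operads. The second factor accounts for anticyclic operads \cite{GKcyc}, whose twist becomes a coboundary once odd degrees are available.

The analogous statement for planar cyclic operads is false. For these there is a one--parameter family of inequivalent twists, which are invisible to all automorphisms of graphs. We construct the family and prove that it contains every twist up to coboundary.

The method is an induction on the complexity $3g-3+n$. Once a cocycle is trivialized below a given complexity, it becomes a local system on the category of graphs of the next type. These local systems have holonomy only in a few small cases, which produce the invariants.

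Several ingredients have precursors. The coarse spaces of the categories just mentioned are the tropical moduli spaces $\Delta_{g,n}$, which are simply connected for $g\geq 1$ by \cite{ACP}. As in \cite{ACP,CGP}, we use graphs with loops as a base. Passing to the coarse space discards automorphisms of graphs, which carry our invariants, so we give a direct argument for the categories. The rational cocycle in the planar case is a version of the combinatorial first Chern class of cyclically ordered sets, cf.\ \cite{Kon92,Igusa}. Pentagon relations which hold up to a scalar are familiar from quantum Teichm\"uller theory \cite{FK}.

All our graphs are stable and genus labeled, as in \cite{GK}. We make no claims about directed graphs, or about the planar structures in positive genus of \cite{Markl}.

\subsection*{Outline}
In \S\ref{par:setup}, we fix the definitions and set up the induction, Proposition \ref{prop:step}. The four signs of a cocycle are introduced in \S\ref{par:signs}, and the relation among them is Proposition \ref{prop:relation}. The local systems are analyzed in \S\ref{par:local}. This leads in \S\ref{par:class} to the first main result, Theorem \ref{thm:main}, and to its consequences for twisted operads. Finally, \S\ref{par:planar} treats planar trees, with the second main result being Theorem \ref{thm:planar}.

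\section{Graphs, cocycles and trivializations}
\label{par:setup}

\subsection{Preliminaries}

\subsubsection{Notation and conventions}
Throughout, $\P$ is a {\em Picard groupoid}, viz.\ a symmetric monoidal groupoid all of whose objects are $\ot$--invertible. We suppress its constraints and use tensor products indexed by finite sets. The group $A=\Aut(\unit)$ is Abelian and is written multiplicatively, with $A[2]=\{a\mid a^2=1\}$. The automorphism group of every object is canonically $A$. This identification is preserved by conjugation with isomorphisms, and it turns $\ot$ into multiplication.

The commutativity constraint of $X\ot X$ is an element $\eps(X)\in A[2]$. This defines a homomorphism $\eps:\pi_0\P\to A[2]$, whose image we call $A_0$. An involution of $X\ot X'$ which exchanges the two factors acts by $\eps(X)$.

The main example is $\Pic^\Z(R)$, for a commutative ring $R$ with connected spectrum. Its objects are invertible $R$--modules placed in a degree $d\in\Z$. Here $A=R^\times$ and $\eps=(-1)^d$. For a field, these are the graded lines, which are the coefficients used in \cite{GK}.

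\subsubsection{Graphs}
A graph has finite sets of vertices and flags, with each flag attached to a vertex, and an involution on the flags. The orbits of length two are the edges and the fixed flags are the legs. Each vertex $v$ has a genus $g(v)\geq 0$ and a number $n(v)$ of flags. All graphs are connected and stable, that is $2g(v)-2+n(v)>0$. A vertex is called {\em trivalent} if $(g(v),n(v))=(0,3)$. The {\em type} of $G$ is $(g,n)$, where $g=b_1(G)+\sum_v g(v)$ and $n$ is the number of legs.

Morphisms are the composites of edge contractions and isomorphisms, and they may permute the legs. A {\em corolla} is a graph without edges. We write $*_G$ for the corolla obtained by contracting all edges of $G$, and $*_v$ for the corolla formed by a vertex $v$ and its flags. For $f:G\to G'$ and a vertex $v$ of $G'$, the {\em fiber} $G_v$ is the part of $G$ which is contracted to $v$. It is a graph with $*_{G_v}=*_v$.

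The letter $\Gr$ stands for one of three categories: $\Mod$ consists of all graphs, $\Cyc$ of the graphs of genus zero, and $\Pln$ of the graphs of genus zero with a cyclic order on the flags at each vertex. In $\Pln$, isomorphisms preserve the cyclic orders and contractions merge them. These categories govern modular, cyclic and planar cyclic operads, respectively.

The {\em complexity} of a graph of type $(g,n)$ is $c=3g-3+n\geq 0$. Counting flags gives
\begin{equation}
\label{eq:complexity}
c(G)=|E(G)|+\sum_v c(*_v).
\end{equation}
Hence, if $G$ has an edge, all of its vertices have smaller complexity than $G$.

\subsection{Cocycles and coboundaries}
The following definitions are those of \cite[\S4]{GK}, with coefficients in $\P$.

\begin{df}
\label{df:cocycle}
A {\em cocycle} on $\Gr$ is a functor $\D$ from the underlying groupoid of $\Gr$ to $\P$, together with isomorphisms
\[
\nu_f:\D(G')\ot\bigotimes_{v\in V(G')}\D(G_v)\to \D(G)
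\]
for all morphisms $f:G\to G'$, which satisfy:
\begin{enumerate}
\item[(a)] {\it Equivariance}: $\nu_f$ is natural with respect to isomorphisms of $G$ and $G'$.
\item[(b)] {\it Associativity}: given also $f':G'\to G''$, let $f_w:G_w\to G'_w$ be the restriction of $f$ over a vertex $w$ of $G''$. Then $\nu_f(\nu_{f'}\ot id)=\nu_{f'f}(id\ot\bigotimes_w\nu_{f_w})$.
\item[(c)] {\it Unitality}: on corollas, $\D$ is the constant functor $\unit$. If $f$ is an identity or the contraction $G\to *_G$, then $\nu_f$ is a unit constraint.
\end{enumerate}
An isomorphism of cocycles is a natural isomorphism which commutes with the $\nu_f$.
\end{df}

Cocycles are tensored and inverted graph by graph, so their isomorphism classes form an Abelian group. A functor $l$ from the groupoid of corollas to $\P$ has the {\em coboundary}
\[
\del l(G)=l(*_G)\ot\bigotimes_v l(*_v)^{-1},
\]
where $\nu_f$ cancels $l(*_v)^{-1}$ against $l(*_{G_v})$. One has $\del(l\ot l')\simeq\del l\ot\del l'$.

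\begin{df}
$\Tw(\Gr;\P)$ is the group of isomorphism classes of cocycles modulo the classes of coboundaries.
\end{df}

\begin{ex}
The {\em dualizing cocycle} with values in $\Pic^\Z(R)$ is the tensor product, indexed by the edges of $G$, of copies of $R$ in degree $-1$. That is, $\K(G)$ is the top exterior power of $R^{E(G)}$ in degree $-|E(G)|$. Its maps $\nu_f$ come from $E(G)=E(G')\amalg\coprod_v E(G_v)$.
\end{ex}

\subsection{Trivializing step by step}

\begin{df}
An {\em $m$--trivialization} of $\D$ is a family of isomorphisms $t_G:\D(G)\to\unit$ for $c(G)\leq m$, which is natural in isomorphisms, is the identity on corollas, and satisfies
\begin{equation}
\label{eq:triv}
t_G\,\nu_f=t_{G'}\ot\bigotimes_v t_{G_v}
\end{equation}
for all $f:G\to G'$.
\end{df}

Graphs of complexity $0$ are corollas, so every cocycle has a $0$--trivialization.

For a type $\tau$, let $\J_\tau\subset\Gr$ be the full subcategory of graphs of type $\tau$ with at least one edge. A {\em local system} is a functor $L:\J_\tau\to\P$. We say that $L$ {\em descends} if it is isomorphic to $G\mapsto l(*_G)$ for a functor $l$ on the corollas of type $\tau$.

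Let $t$ be an $(m-1)$--trivialization of $\D$ and let $c(\tau)=m$. For $f:G\to G'$ in $\J_\tau$, all fibers have complexity less than $m$ by \eqref{eq:complexity}. We can therefore set
\begin{equation}
\label{eq:local}
L_\tau(G)=\D(G),\qquad L_\tau(f)^{-1}=\nu_f\Big(id\ot\bigotimes_v t_{G_v}^{-1}\Big).
\end{equation}
This is a local system by (b) and \eqref{eq:triv}. By (a) and (c), $L_\tau(f)=\D(f)$ for every isomorphism $f$.

\begin{prop}
\label{prop:step}
Let $t$ be an $(m-1)$--trivialization of $\D$, and assume that $L_\tau$ descends for all $\tau$ of complexity $m$. Then there is a functor $l_m$, equal to $\unit$ outside of complexity $m$, such that $t$ extends to an $m$--trivialization of $\D\ot\del l_m$.

If this step can be repeated for all subsequent $m$, then $\D$ is a coboundary.
\end{prop}

\begin{proof}
Consider \eqref{eq:triv} for graphs of type $\tau$. If $G'$ is a corolla, it follows from naturality in isomorphisms and (c). If $G'$ has an edge, it says that $t_G=t_{G'}L_\tau(f)$. Thus extending $t$ to the type $\tau$ is the same as giving an isomorphism from $L_\tau$ to the constant functor $\unit$.

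Suppose that $l_m$ is $\unit$ outside of complexity $m$. By \eqref{eq:complexity}, $\del l_m$ is canonically trivial below complexity $m$, and its local system is $G\mapsto l_m(*_G)$. The local system of a tensor product is the tensor product of the local systems. Taking $l_m$ to be inverse to the functors to which the $L_\tau$ descend proves the first claim.

For the second claim, let $l$ be given by $l_j$ in complexity $j$ for $j\geq m$, and by $\unit$ below. On a graph $G$, only the $l_j$ with $j\leq c(G)$ contribute to $\del l$. Hence the successive trivializations assemble to an isomorphism $\D\ot\del l\simeq\unit$.
\end{proof}

Fix a corolla $*$ of type $\tau$. Let $\J_*$ be the category of pairs $(G,u)$ with $G$ in $\J_\tau$ and $u:*_G\to *$ an isomorphism. In other words, the legs are labeled and morphisms preserve the labels.

\begin{lem}
\label{lem:descent}
If $\J_*$ is connected and the restriction of $L$ to $\J_*$ is isomorphic to a constant functor, then $L$ descends. In particular, every $L$ descends if the nerve of $\J_*$ is simply connected.
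\end{lem}

\begin{proof}
The hypothesis holds for all corollas of type $\tau$ if it holds for one. It implies that $l(*)=\operatorname{colim}_{\J_*}L$ exists. An isomorphism of corollas induces an isomorphism of the indexing categories which commutes with $L$. So $l$ is a functor, and the structure maps $L(G)\to l(*_G)$ form a natural isomorphism. Lastly, a functor to a groupoid factors through the fundamental groupoid of its source.
\end{proof}

\section{Four signs and one relation}
\label{par:signs}

Until \S\ref{par:planar}, $\Gr$ is $\Mod$ or $\Cyc$. An automorphism $\s$ of a graph determines an element $\D(\s)\in A$. It depends only on the isomorphism classes of $\D$ and of the pair $(G,\s)$, and it is multiplicative in both $\D$ and $\s$.

\begin{df}
The {\em test graphs} are the following graphs with involution. All of their vertices are trivalent.
\begin{itemize}
\item $G_\alpha$, of type $(0,4)$, is the tree $12|34$ with one edge, and $\s_\alpha=(13)(24)$.
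\item $G_\beta$, of type $(1,1)$, is a vertex with a loop and a leg, and $\s_\beta$ flips the loop.
\item $G_\gamma$, of type $(0,5)$, is the tree $12|3|45$ with two edges, and $\s_\gamma=(14)(25)$.
\item $G_\delta$, of type $(1,2)$, has two vertices with one leg each, joined by two edges. The involution $\s_\delta$ exchanges the edges and fixes the vertices.
\end{itemize}
The {\em signs} of $\D$ are $\alpha=\D(\s_\alpha)$, $\beta=\D(\s_\beta)$, $\gamma=\D(\s_\gamma)$ and $\delta=\D(\s_\delta)$. They lie in $A[2]$. On $\Cyc$, only $\alpha$ and $\gamma$ are defined.
\end{df}

\begin{ex}
\label{ex:K}
The signs of $\K$ are those of the permutations of the edges, viz.\ $(1,1,-1,-1)$.
\end{ex}

\begin{lem}
\label{lem:cobsigns}
Let $X$ be the value of $l$ on a trivalent corolla, and let $\eta\in A[2]$ be the action of a transposition on it. Then the signs of $\del l$ are
\[
(\alpha,\beta,\gamma,\delta)=(\eps(X),\ \eta,\ \eps(X)\eta,\ 1).
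\]
Every $X$ and every $\eta\in A[2]$ can occur.
\end{lem}

\begin{proof}
A homomorphism $\SS_n\to A$ factors through the sign. Each of the four involutions permutes the legs evenly, so it acts trivially on $l(*_G)$. It remains to consider the vertices. The involution $\s_\alpha$ exchanges two vertices, and $\s_\beta$ transposes two flags at one vertex. The involution $\s_\gamma$ does both, and $\s_\delta$ transposes two flags at each of two vertices. For the last claim, let $\SS_3$ act on $X$ by sending the odd permutations to $\eta$.
\end{proof}

\begin{lem}
\label{lem:cut}
Let $\s\in\Aut(G)$ and let $I$ be a set of edges. Suppose that $\s$ preserves $I$ and each connected component of the subgraph spanned by $I$. Then
\[
\D(\s)=\D(\bar\s)\prod_v\D(\s|_{G_v}),
\]
where $\bar\s$ is the induced automorphism of $G/I$, and $v$ runs over the vertices of $G/I$ whose fiber has an edge.
\end{lem}

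\begin{proof}
This is the equivariance of $\nu$ for $G\to G/I$. The remaining fibers are corollas, which contribute factors $\unit$.
\end{proof}

\begin{prop}
\label{prop:relation}
The signs of every cocycle on $\Mod$ satisfy $\delta=\alpha\beta\gamma$.
\end{prop}

\begin{proof}
We use six graphs of type $(1,3)$ with legs $x,y,z$. Vertices have genus zero unless stated otherwise. Each graph carries an involution which fixes $x$ and exchanges $y$ and $z$.
\begin{itemize}
\item $T$ is a triangle with one leg at each vertex. The involution is the reflection.
\item $B$ has a vertex carrying $x$ and a vertex carrying $y,z$, joined by two edges. The involution exchanges these edges.
\item $B'$ arises from $B$ by moving $y,z$ to a new vertex, which is attached by a bridge. The involution is the lift of that of $B$.
\item $O$ is one vertex with a loop and the three legs. The involution flips the loop.
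\item $O'$ has three trivalent vertices in a row, joined by two bridges. They carry a loop, the leg $x$, and the legs $y,z$, in this order. The involution flips the loop.
\item $C$ has a vertex of genus one carrying $x$, joined by an edge to a vertex carrying $y,z$.
\end{itemize}
Write $[G]$ for the value of $\D$ on the involution of $G$. Lemma \ref{lem:cut} gives:
\[
\begin{array}{c|l|c|c|l}
\text{graph}&\text{contracted edges}&\text{quotient}&\text{fiber}&\text{result}\\ \hline
T&\text{the edge opposite to }x&B&G_\alpha&[T]=\alpha[B]\\
T&\text{the other two edges}&O&G_\gamma&[T]=\gamma[O]\\
B'&\text{the bridge}&B&G_\alpha&[B']=[B]\\
B'&\text{the two parallel edges}&C&G_\delta&[B']=\delta[C]\\
O'&\text{both bridges}&O&G_\gamma&[O']=[O]\\
O'&\text{the loop and the adjacent bridge}&C&N&[O']=\beta[C]
\end{array}
\]
In rows one, two and four, the fiber with its involution is isomorphic to the test graph with its involution. In rows three and five, the involution of the fiber is the product of the transpositions of the two pairs of end legs. These transpositions are conjugate, so their product acts trivially. In the last row, $N$ is the graph of type $(1,2)$ with a loop and a bridge, and the involution flips the loop. Contracting this loop leaves the identity on the quotient and $\s_\beta$ on the fiber, so the flip acts by $\beta$.

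Combining the rows, $\alpha\delta[C]=[T]=\gamma\beta[C]$, and the claim follows.
\end{proof}

\section{Local systems on categories of graphs}
\label{par:local}

Call a local system $L$ on $\J_\tau$ {\em admissible} if either $\tau$ is not the type of a test graph, or $L$ sends the test involution of type $\tau$ to $1$. We show that admissible local systems descend. The following observation is used throughout: if $f\s=\s'f$ for a morphism $f$ of $\J_\tau$ and automorphisms $\s,\s'$, then $L(\s)=L(\s')$ in $A$.

\subsection{Genus zero}

\begin{prop}
\label{prop:zero}
For $n\geq 4$, every admissible local system on $\J_{(0,n)}$ descends.
\end{prop}

\begin{proof}
For $n=4$, the category is a connected groupoid. The group $\Aut(G_\alpha)\subset\SS_4$ is generated by $(12)$ and $\s_\alpha$. Let $\theta=L((12))$, and let $\theta^{\sgn}$ be the character which is $1$ on even and $\theta$ on odd permutations. Since $\s_\alpha$ is even and $L(\s_\alpha)=1$, the action on $L(G_\alpha)$ is the restriction of $\theta^{\sgn}$. So $L$ descends.

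For $n=5$, a skeleton consists of $Y=G_\gamma$ and the tree $X=12|345$. Let $f:Y\to X$ be the contraction. We have $\Aut(X)=\SS_2\times\SS_3$, and $\Aut(Y)$ is generated by $(12)$, $(45)$ and $\s_\gamma$. The two transpositions are conjugate in $\Aut(Y)$ and commute with $f$. They hence act on both $L(Y)$ and $L(X)$ by the same element $\theta$. As $L(\s_\gamma)=1$, both automorphism groups act through $\theta^{\sgn}$. After dividing by a local system which descends, all automorphisms act trivially. Every morphism $Y\to X$ has the form $\s f\s'$ with automorphisms $\s,\s'$, so all of these morphisms now have the same image. Therefore $L$ is isomorphic to a constant functor.

For $n\geq 6$, the category $\J_*$ is equivalent to the poset of stable trees with $n$ labeled legs and at least one edge. Its nerve has the homotopy type of a wedge of $(n-2)!$ spheres of dimension $n-4$ by \cite{Vog,RW}. It is thus simply connected, and Lemma \ref{lem:descent} applies.
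\end{proof}

\subsection{Positive genus}
Fix a type $(g,n)$ with $g\geq 1$ and an admissible $L$. In this subsection we work in $\J_*$, so all morphisms fix the legs. Let $\Lambda$ be the graph with one vertex, of genus $g-1$, and one loop.

\begin{lem}
\label{lem:fixed}
If an automorphism $\s$ in $\J_*$ fixes both flags of some edge, then $L(\s)=1$.
\end{lem}

\begin{proof}
Contract all other edges. The induced automorphism fixes every flag, so it is the identity.
\end{proof}

\begin{lem}
\label{lem:flip}
The flip of the loop of $\Lambda$ acts trivially on $L(\Lambda)$.
\end{lem}

\begin{proof}
For $(g,n)=(1,1)$, this is admissibility. Otherwise $2g+n>3$. Take a trivalent vertex with a loop, and join it by a bridge to a vertex of genus $g-1$ which carries all the legs. The inequality says that this graph is stable. Contracting the bridge gives $\Lambda$, and the flip lifts to an automorphism which fixes the bridge. Now apply Lemma \ref{lem:fixed}.
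\end{proof}

Let $e$ be a non--separating edge of $G$. Contracting all other edges gives two morphisms $G\to\Lambda$, which differ by the flip. By Lemma \ref{lem:flip}, they induce the same isomorphism
\[
\phi_{G,e}:L(G)\to L(\Lambda).
\]

\begin{lem}
\label{lem:indep}
The isomorphism $\phi_{G,e}$ does not depend on $e$.
\end{lem}

\begin{proof}
Let $e\neq e'$ be non--separating. Both morphisms to $\Lambda$ factor through the contraction of all edges other than $e$ and $e'$, and these two edges remain non--separating. So we may assume that they are the only edges of $G$. Then $G$ has either one vertex with two loops, or two vertices joined by two edges. If an automorphism $\s$ exchanges $e$ and $e'$, then $\phi_{G,e'}=\phi_{G,e}L(\s)$. It thus suffices to find such a $\s$ with $L(\s)=1$.

Suppose that there is one vertex, so that $g\geq 2$. Let $G'$ consist of a trivalent vertex and a vertex of genus $g-2$ carrying all the legs, joined by three edges $e,e',e''$. This graph is stable and $G'/e''\simeq G$. The automorphism which exchanges $e,e'$ and fixes both vertices also fixes the flags of $e''$. By Lemma \ref{lem:fixed}, it induces the required $\s$.

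Suppose that there are two vertices, and let $\s$ exchange the edges and fix the vertices. If both vertices are trivalent, then $(G,\s)$ is the test graph $(G_\delta,\s_\delta)$ and admissibility applies. Otherwise, let $v$ be a vertex which is not trivalent. As $n(v)\geq 2$, we have $2g(v)+n(v)>3$. Move the flags of $e$ and $e'$ at $v$ to a new trivalent vertex, and attach it to $v$ by a new edge. This lowers $n(v)$ by one, so the resulting graph is stable. It contracts to $G$, and $\s$ lifts to an automorphism which fixes the flags of the new edge. Lemma \ref{lem:fixed} applies again.
\end{proof}

\begin{prop}
\label{prop:positive}
For $g\geq 1$, every admissible local system on $\J_{(g,n)}$ descends.
\end{prop}

\begin{proof}
For graphs with $b_1(G)>0$, Lemma \ref{lem:indep} provides isomorphisms $\phi_G:L(G)\to L(\Lambda)$. These are natural in morphisms $f:G\to G'$ between such graphs, since a non--separating edge of $G'$ is also a non--separating edge of $G$.

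For an arbitrary $G$ in $\J_*$, form $\hat G$ by replacing each vertex $v$ by a vertex of genus zero with $g(v)$ additional loops. Let $p:\hat G\to G$ contract the new loops. As $b_1(\hat G)=g>0$, we can define
\[
\psi_G=\phi_{\hat G}L(p)^{-1}:L(G)\to L(\Lambda).
\]

Every $f:G\to G'$ has a lift $\hat f:\hat G\to\hat G'$ with $p'\hat f=fp$. It is enough to see this for generators, and it is clear for isomorphisms. If $f$ contracts an edge which is not a loop, $\hat f$ contracts the same edge. If $f$ contracts a loop, $\hat f$ is an isomorphism which takes this loop to one of the new loops. Consequently,
\[
\psi_{G'}L(f)=\phi_{\hat G'}L(\hat f)L(p)^{-1}=\psi_G .
\]
So $L$ is isomorphic to a constant functor on $\J_*$. The morphisms $G\leftarrow\hat G\to\Lambda$ show that $\J_*$ is connected, and Lemma \ref{lem:descent} finishes the proof.
\end{proof}

\section{The twists of modular and cyclic operads}
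\label{par:class}

\subsection{Realizing the signs}

\begin{lem}
\label{lem:realize}
For all $a,b\in A[2]$, there is a cocycle on $\Mod$ with $\delta=a$ and $\alpha=b$.
\end{lem}

\begin{proof}
First work in $\Pic^\Z(\Z)$. On corollas of type $(g,n)$, let $l_1$ be $\Z$ in degree $3g-3+n$, and let $l_2$ be $\Z$ in degree $2g-2+n$. All isomorphisms act trivially. Set
\[
\D_1=\K\ot\del l_1,\qquad \D_2=\del l_2 .
\]
By \eqref{eq:complexity}, $\D_1$ takes its values in degree zero. So does $\D_2$, because $2g-2+n$ is additive over the vertices of a graph. By Example \ref{ex:K} and Lemma \ref{lem:cobsigns}, the pair $(\delta,\alpha)$ is $(-1,1)$ for $\D_1$ and $(1,-1)$ for $\D_2$.

The degree zero part of $\Pic^\Z(\Z)$ is equivalent to the Picard groupoid with one object, automorphism group $\{\pm1\}$ and trivial constraints. Each $a\in A[2]$ therefore defines a symmetric monoidal functor $F_a$ from it to $\P$ with $F_a(-1)=a$. The cocycle $F_a\D_1\ot F_b\D_2$ has the required signs.
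\end{proof}

\subsection{The classification}

\begin{thm}
\label{thm:main}
For every Picard groupoid $\P$, the signs induce isomorphisms
\[
(\delta,\alpha):\Tw(\Mod;\P)\xrightarrow{\ \sim\ }A[2]\times A[2]/A_0,
\qquad
\alpha:\Tw(\Cyc;\P)\xrightarrow{\ \sim\ }A[2]/A_0 .
\]
\end{thm}

\begin{proof}
Both maps are well--defined homomorphisms by Lemma \ref{lem:cobsigns}. They are surjective by Lemma \ref{lem:realize} and restriction to $\Cyc$.

Let $\D$ be a cocycle on $\Mod$ with $\delta=1$ and $\alpha=\eps(X)$. Tensor it with the coboundary of Lemma \ref{lem:cobsigns} for this $X$ and $\eta=\beta$. The result has $\alpha=\beta=\delta=1$, and hence also $\gamma=1$ by Proposition \ref{prop:relation}. For a cocycle on $\Cyc$ with $\alpha=\eps(X)$, the choice $\eta=\alpha\gamma$ likewise makes both signs equal to $1$.

We now apply Proposition \ref{prop:step} for $m=1,2,\dots$, starting from the $0$--trivialization. On automorphisms, the local systems \eqref{eq:local} agree with the cocycle. They are therefore admissible as long as all signs are $1$, and then they descend by Propositions \ref{prop:zero} and \ref{prop:positive}. The functors $l_m$ are trivial on trivalent corollas, so by Lemma \ref{lem:cobsigns} no step changes the signs. Thus every step can be carried out, and $\D$ is a coboundary.
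\end{proof}

\begin{cor}
\label{cor:field}
Let $k$ be a field of characteristic different from $2$, and consider cocycles with values in graded lines.
\begin{enumerate}
\item Every cocycle on $\Mod$ is isomorphic to $\del l$ or to $\K\ot\del l$ for some $l$. The first case occurs if $\delta=1$ and the second if $\delta=-1$.
\item Every cocycle on $\Cyc$ is a coboundary.
\end{enumerate}
In characteristic $2$, all cocycles on $\Mod$ and $\Cyc$ are coboundaries.
\end{cor}

\begin{proof}
Here $A[2]=A_0=\{\pm1\}$, and $\K$ has $\delta=-1$.
\end{proof}

\subsection{Consequences for twisted operads}
Let $k$ have characteristic zero. By \cite[\S\S4,5]{GK}, tensoring with $l$ is an equivalence between $\D$--twisted and $(\D\ot\del l)$--twisted modular operads, and the Feynman transform takes $\D$--twisted operads to $(\K\ot\D^{-1})$--twisted ones. Corollary \ref{cor:field} thus says that, up to such a tensoring, there are exactly two kinds of twisted modular operads. The Feynman transform exchanges them.

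Neither kind can be deformed as a twist. Indeed, if $R$ is a local ring in which $2$ is invertible, then $A[2]=\{\pm1\}$, so $\Tw(\Mod;\Pic^\Z(R))$ is still generated by $\K$.

\medskip
\noindent{\sc NB:} Other coefficients do give more classes. For ungraded lines over $k$, one has $A_0=1$, so there are four modular and two cyclic classes. For $\Pic^\Z(\Z/8)$, the groups have orders $8$ and $2$.

\section{Planar trees and the pentagon}
\label{par:planar}

In this section, $k$ is algebraically closed of characteristic zero, $\P=\Pic^\Z(k)$, and $\mu_r\subset k^\times$ is the group of $r$--th roots of unity.

We view a graph in $\Pln$ as an oriented polygon which is dissected by non--crossing diagonals. Its sides, diagonals and faces are the legs, edges and vertices of the tree. A corolla is an undissected $n$--gon. It has complexity $n-3$ and automorphism group $\Z/n$. The category $\J_*$ is equivalent to the poset of non--empty sets of non--crossing diagonals. Its nerve is a sphere of dimension $n-4$, viz.\ the boundary of the associahedron \cite{Lee}.

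\subsection{The holonomy}
All triangulated quadrilaterals are isomorphic. Fix one, $Q_0$, and set $M=\D(Q_0)$. The only non--trivial automorphism of $Q_0$ is the half--turn. We again write $\alpha=\pm1$ for its action on $M$. If $\alpha=1$, the value of $\D$ on any triangulated quadrilateral is canonically identified with $M$.

Fix a pentagon $P$. Number its diagonals $d_i$, $i\in\Z/5$, so that $d_i$ and $d_{i+1}$ do not cross. Let $P_i$ be the dissection by $d_i$, and let $T_i$ be the triangulation by $d_i$ and $d_{i+1}$. The rotations of $P$ act by the shifts of the index. For $\alpha=1$, the maps $\nu$ give isomorphisms
\begin{equation}
\label{eq:pentagon}
\D(P_i)\ot M\longrightarrow\D(T_i)\longleftarrow\D(P_{i+1})\ot M .
\end{equation}

\begin{df}
If $\alpha=1$, the {\em holonomy} $h(\D)\in k^\times$ is the automorphism of $\D(P_0)\ot M$ obtained by composing the five isomorphisms \eqref{eq:pentagon}. For an arbitrary cocycle, set
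\[
q(\D)=h(\D\ot\D)^6 .
\]
\end{df}

The holonomy is an invariant of the isomorphism class. It is multiplicative, since the commutativity constraint that is needed at $P_i$ for a tensor product occurs once in each direction. So $q$ is a homomorphism, and $q=h^{12}$ whenever $\alpha=1$.

\begin{lem}
\label{lem:planarcob}
Let the rotation by one step act under $l$ by $\omega\in\mu_3$ on triangles and by $\zeta\in\mu_4$ on quadrilaterals. Let $d$ be the degree of $l$ on triangles. Then
\[
\alpha(\del l)=(-1)^d\zeta^2,\qquad h(\del l\ot\del l)=(\zeta\,\omega^{\pm1})^{10},
\]
where the sign in the exponent depends only on conventions. In particular, $q(\del l)=1$.
\end{lem}

\begin{proof}
The half--turn of $Q_0$ is the square of the rotation, and it exchanges the two triangles. This gives $\alpha$.

For the holonomy, put $l'=l\ot l$. It has even degrees, so no Koszul signs occur. Its rotations act by $\omega'=\omega^2$ and $\zeta'=\zeta^2=\pm1$. Choose basis vectors $u(\Delta,s)$ of $l'(\Delta)$ for triangles with a marked side $s$, and $w(Q,d)$ of $l'(Q)$ for quadrilaterals with a marked diagonal $d$. They can be chosen compatibly with all isomorphisms which preserve the markings; for $w$, this uses $\zeta'^2=1$. Moving the marked side by one step multiplies $u$ by $\omega'^{\pm1}$. Changing the diagonal multiplies $w$ by $\zeta'$.

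If $d$ cuts $Q$ into $\Delta$ and $\Delta'$, then $y=w(Q,d)\,u(\Delta,d)^{-1}u(\Delta',d)^{-1}$ represents one and the same basis vector of $M$ for all $(Q,d)$. Let $\Delta_i$ and $Q_i$ be the faces of $P_i$, and let $z$ be a basis vector of $l'(P)$. Then
\[
x_i=z\,w(Q_i,d_{i+1})^{-1}u(\Delta_i,d_i)^{-1}
\]
is a basis vector of $\del l'(P_i)$.

The faces of $T_i$ are $\Delta_i$, $\Delta_{i+1}$ and a middle triangle $\Delta$. Put $z_i=z\,u(\Delta_i,d_i)^{-1}u(\Delta_{i+1},d_{i+1})^{-1}$. The two diagonals of $Q_{i+1}$ are $d_i$ and $d_{i+2}$. Hence the maps \eqref{eq:pentagon} send
\[
x_i\ot y\mapsto z_i\,u(\Delta,d_{i+1})^{-1},\qquad
x_{i+1}\ot y\mapsto \zeta'\,z_i\,u(\Delta,d_i)^{-1}.
\]
The ratio of the two images is $\zeta'\omega'^{\pm1}$. By rotational symmetry, the sign in the exponent is the same for all $i$. So the holonomy is $(\zeta'\omega'^{\pm1})^5$, which lies in $\mu_6$.
\end{proof}

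\subsection{A rational cocycle}
We identify a polygon or a face with the cyclically ordered set of its corners. Let $P$ be any polygon, and choose a linear order which induces its cyclic order. For a non--empty $Q\subset P$ and $x\in Q$, let $p_Q(x)=r/|Q|$, where $r$ is the number of elements of $Q$ preceding $x$. For $Q\subset Q'\subset Q''\subset P$, set
\begin{align*}
m(Q,Q')&=\frac{1}{|Q|}\sum_{x\in Q}\big(p_{Q'}(x)-p_Q(x)\big),\\
\kappa(Q,Q',Q'')&=m(Q,Q')+m(Q',Q'')-m(Q,Q'').
\end{align*}

\begin{lem}
\label{lem:kappa}
The number $\kappa(Q,Q',Q'')$ depends only on the cyclic order of $Q''$ and on the two subsets. It vanishes if $Q=Q'$ or $Q'=Q''$, and
\begin{equation}
\label{eq:kappa}
\kappa(Q,Q',P)+\kappa(Q',Q'',P)=\kappa(Q,Q'',P)+\kappa(Q,Q',Q'').
\end{equation}
\end{lem}

\begin{proof}
Move the first element $x_0$ of $P$ to the end. Let $a(Q)=1/|Q|$ if $x_0\in Q$, and $a(Q)=0$ otherwise. Then $p_Q(x)$ changes by $-a(Q)$ for $x\neq x_0$, and by $1-a(Q)$ for $x=x_0$. Hence $m(Q,Q')$ changes by $a(Q)-a(Q')$, and $\kappa$ is unchanged. This proves the first claim. The second follows from $m(Q,Q)=0$. Both sides of \eqref{eq:kappa} are equal to $m(Q,Q')+m(Q',Q'')+m(Q'',P)-m(Q,P)$.
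\end{proof}

Up to isomorphism, a morphism $f:G\to G'$ erases some diagonals of a dissection of a polygon $P$. For a face $Q$ of $G$, let $Q'$ be the face of $G'$ which contains it. Define
\[
\rho(f)=\sum_{Q}(|Q|-2)\,\kappa(Q,Q',P)\in\Q ,
\]
where the sum is over the faces of $G$.

\begin{prop}
\label{prop:family}
Let $\chi:(\Q,+)\to k^\times$ be a homomorphism. Set $\D_\chi(G)=k$ in degree zero, with all isomorphisms acting trivially, and let $\nu_f$ be multiplication by $\chi(\rho(f))$. Then $\D_\chi$ is a cocycle on $\Pln$ with
\[
h(\D_\chi)=\chi(1/6)^{\pm1},\qquad q(\D_\chi)=\chi(2)^{\pm1},
\]
where the sign depends only on the direction in which the diagonals are numbered.
\end{prop}

\begin{proof}
Equivariance and unitality follow from the first two claims of Lemma \ref{lem:kappa}.

For associativity, consider $G\to G'\to G''$, and let $Q\subset Q'\subset Q''$ denote nested faces. The weights are additive, that is $|Q'|-2=\sum_{Q\subset Q'}(|Q|-2)$. Multiplying \eqref{eq:kappa} by $|Q|-2$ and summing over the faces of $G$ therefore gives
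\[
\rho(f)+\rho(f')=\rho(f'f)+\sum_w\rho(f_w).
\]
This is condition (b).

For the holonomy, write $\rho(T\to P_i)$ for the value of $\rho$ on the contraction of a triangulation $T$ to $P_i$. By \eqref{eq:pentagon}, $h(\D_\chi)$ is the value of $\chi$ on
\[
\sum_{i\in\Z/5}\big(\rho(T_i\to P_i)-\rho(T_{i-1}\to P_i)\big).
\]
By rotational symmetry, the five summands are equal. Take $P=\{0,\dots,4\}$ and $d_i=\{0,3\}$, so that the quadrilateral face is $Q=\{0,1,2,3\}$. The triangle $\{3,4,0\}$ is a face of both the source and the target, and contributes $0$. On $Q$, we have $p_Q(x)-p_P(x)=x/20$. So, for a triangle $\Delta\subset Q$,
\[
\kappa(\Delta,Q,P)=m(Q,P)+\frac{1}{60}\sum_{x\in\Delta}x .
\]
The two triangulations of $Q$ have the faces $012,023$ and $013,123$. Their corners add up to $8$ and $10$, respectively. Each summand is thus $\pm 1/30$, and the sum is $\pm1/6$.
\end{proof}

\subsection{Summary}

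\begin{thm}
\label{thm:planar}
Let $k$ be algebraically closed of characteristic zero. Then
\[
q:\Tw(\Pln;\Pic^\Z(k))\longrightarrow k^\times
\]
is an isomorphism. Every cocycle on $\Pln$ is isomorphic to some $\D_\chi\ot\del l$, and $\D_\chi$ is a coboundary if and only if $\chi(2)=1$.
\end{thm}

\begin{proof}
The map is well defined by Lemma \ref{lem:planarcob}. Since $k^\times$ is divisible, every homomorphism $2\Z\to k^\times$ extends to $\Q$. So $q$ is surjective by Proposition \ref{prop:family}, and the last sentence of the theorem will follow from injectivity.

Suppose that $q(\D)=1$. Let $l$ be trivial except on quadrilaterals. There, let it be $M^{-1}$, with the rotation acting by a square root of $\alpha(\D)$. After tensoring with $\del l$, we have $\alpha=1$ and $M$ has degree zero. It follows that $h(\D)^{12}=1$.

Next, let $l$ have degree $1$ on triangles and degree $2$ on quadrilaterals, with $\omega$ and $\zeta$ primitive roots of unity of orders $3$ and $4$. Then $\del l(Q_0)$ has degree zero. By Lemma \ref{lem:planarcob}, $\alpha(\del l)=1$ and $h(\del l)^2$ has order $6$. So $h(\del l)$ has order $12$. Tensoring $\D$ with a power of $\del l$, we may assume that also $h(\D)=1$.

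Now choose an isomorphism $M\simeq k$. As $\alpha=1$, this is a $1$--trivialization. For the pentagon, $\J_*$ is the cycle formed by the $P_i$ and the $T_i$. The holonomy of the local system \eqref{eq:local} around this cycle is $h(\D)^{\pm1}=1$, so the local system descends by Lemma \ref{lem:descent}. For $n$--gons with $n\geq 6$, the nerve of $\J_*$ is a simply connected sphere, so every local system descends. By Proposition \ref{prop:step}, $\D$ is a coboundary.
\end{proof}

\noindent{\sc NB:} The cocycles $\D_\chi$ have degree zero, and all automorphisms of graphs act trivially on them. So, in contrast to Theorem \ref{thm:main}, no invariant made of degrees and signs can classify the planar twists.

\begin{thebibliography}{KWZ15}

\bibitem[ACP22]{ACP} D.~Allcock, D.~Corey and S.~Payne, \emph{Tropical moduli spaces as symmetric $\Delta$-complexes}, Bull. London Math. Soc. \textbf{54} (2022); arXiv:1908.08171.

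\bibitem[BD98]{BD} J.~C. Baez and J.~Dolan, \emph{Higher-dimensional algebra III. $n$-categories and the algebra of opetopes}, Adv. Math. \textbf{135} (1998), 145--206.

\bibitem[Bar07]{Bar} S.~Barannikov, \emph{Modular operads and Batalin--Vilkovisky geometry}, Int. Math. Res. Not. (2007); arXiv:1710.08442.

\bibitem[CGP19]{CGP} M.~Chan, S.~Galatius and S.~Payne, \emph{Topology of moduli spaces of tropical curves with marked points}, arXiv:1903.07187.

\bibitem[CL07]{CL} J.~Chuang and A.~Lazarev, \emph{Dual Feynman transform for modular operads}, Commun. Number Theory Phys. \textbf{1} (2007); arXiv:0704.2561.

\bibitem[CV03]{CV} J.~Conant and K.~Vogtmann, \emph{On a theorem of Kontsevich}, Algebr. Geom. Topol. \textbf{3} (2003), 1167--1224.

\bibitem[FK14]{FK} L.~Funar and R.~M. Kashaev, \emph{Centrally extended mapping class groups from quantum Teichm\"uller theory}, Adv. Math. \textbf{252} (2014), 260--291.

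\bibitem[GK95]{GKcyc} E.~Getzler and M.~M. Kapranov, \emph{Cyclic operads and cyclic homology}, in: Geometry, topology, and physics, Int. Press, 1995, 167--201.

\bibitem[GK98]{GK} E.~Getzler and M.~M. Kapranov, \emph{Modular operads}, Compositio Math. \textbf{110} (1998), 65--126.

\bibitem[Igu04]{Igusa} K.~Igusa, \emph{Combinatorial Miller--Morita--Mumford classes and Witten cycles}, Algebr. Geom. Topol. \textbf{4} (2004), 473--520.

\bibitem[KW17]{KW} R.~M. Kaufmann and B.~C. Ward, \emph{Feynman categories}, Ast\'erisque \textbf{387} (2017).

\bibitem[KWZ15]{KWZ} R.~M. Kaufmann, B.~C. Ward and J.~J. Z\'u\~niga, \emph{The odd origin of Gerstenhaber brackets, Batalin--Vilkovisky operators, and master equations}, J. Math. Phys. \textbf{56} (2015), 103504.

\bibitem[Kon92]{Kon92} M.~Kontsevich, \emph{Intersection theory on the moduli space of curves and the matrix Airy function}, Comm. Math. Phys. \textbf{147} (1992), 1--23.

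\bibitem[Kon94]{Kon94} M.~Kontsevich, \emph{Feynman diagrams and low-dimensional topology}, in: First European Congress of Mathematics, Vol.~II, Birkh\"auser, 1994, 97--121.

\bibitem[Lee89]{Lee} C.~W. Lee, \emph{The associahedron and triangulations of the $n$-gon}, European J. Combin. \textbf{10} (1989), 551--560.

\bibitem[Mar16]{Markl} M.~Markl, \emph{Modular envelopes, OSFT and nonsymmetric (non-$\Sigma$) modular operads}, J. Noncommut. Geom. \textbf{10} (2016), 775--809.

\bibitem[RW96]{RW} A.~Robinson and S.~Whitehouse, \emph{The tree representation of $\Sigma_{n+1}$}, J. Pure Appl. Algebra \textbf{111} (1996), 245--253.

\bibitem[Sto22]{Stoll} R.~Stoll, \emph{Modular operads as modules over the Brauer properad}, Theory Appl. Categ. \textbf{38} (2022); arXiv:2202.02201.

\bibitem[Vog90]{Vog} K.~Vogtmann, \emph{Local structure of some $\mathrm{Out}(F_n)$-complexes}, Proc. Edinburgh Math. Soc. \textbf{33} (1990), 367--379.

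\end{thebibliography}

\end{document}
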